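\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
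\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\on}{\text{ on }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dlog}{dlog}

\title{$K_1$-regularity for quotient singularities in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Satriano and Shen proved that a $K_1$-regular complex variety with finite quotient singularities and affine singular locus is smooth. We extend this to Noetherian schemes with tame quotient singularities in any characteristic, including mixed characteristic and quotients by non-reduced group schemes. In codimension two we remove the quotient hypothesis altogether: an excellent normal $K_1$-regular ring is regular in codimension two. In particular, the criterion holds for wild quotient surface singularities.
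\end{abstract}
\maketitle

\section{Introduction}

The $K$-theory of a regular scheme does not change when the scheme is multiplied by an affine space \cite{Qui}, and one would like to know how much of this invariance a singular scheme can retain. A Noetherian scheme $X$ is \emph{$K_m$-regular} if $K_m(X)\to K_m(X\times\bA^r)$ is bijective for every $r$. For $r=1$ the cokernel is Bass's group $NK_m(X)$. Vorst \cite{Vor} conjectured that a $K_{d+1}$-regular affine variety of dimension $d$ is regular. This is a theorem of Corti\~nas--Haesemeyer--Weibel in characteristic zero \cite{CHW} and of Kerz--Strunk--Tamme over perfect fields of positive characteristic \cite{KST}.

For particular singularities a much smaller index suffices. Srinivas \cite{Sri} found that $K_1$ detects the vertex of the two-dimensional quadric cone, and Gubeladze \cite{Gub} extended this to simplicial monoid rings over regular rings. In characteristic zero, a $K_2$-regular affine variety is normal \cite{HW}, and it is smooth if it is a local complete intersection \cite{She} or toric \cite{HH}. Most recently, Satriano and Shen \cite[Theorem 1.1]{SS} showed that $K_1$-regularity characterizes smoothness among complex varieties with finite quotient singularities whose singular locus lies in an affine closed subvariety.

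Our first result removes the ground field from their theorem. Tame quotient singularities are defined in \S\ref{ss:tame}. They include quotients of regular rings by finite groups of invertible order. They also include quotients of smooth varieties over perfect fields by finite linearly reductive group schemes, such as $\mu_p$ in characteristic $p$.

\begin{theorem}\label{thm:tame}
Let $X$ be a Noetherian scheme with tame quotient singularities whose singular locus lies in a quasi-affine closed subscheme. Then
\[
X\text{ is $K_1$-regular}\quad\Longleftrightarrow\quad NK_1(X)=0\quad\Longleftrightarrow\quad X\text{ is regular}.
\]
\end{theorem}

For singularities of codimension two, neither tameness nor a quotient presentation is needed.

\begin{theorem}\label{thm:surface}
Let $X$ be an excellent normal Noetherian scheme whose singular locus lies in a quasi-affine closed subscheme. If $X$ is $K_1$-regular, then it is regular in codimension two. In particular, a normal surface over any field is $K_1$-regular if and only if it is regular.
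\end{theorem}

As far as we know, Theorem \ref{thm:surface} is new even over $\CC$, where hypersurface singularities were treated in \cite{She} and quotient singularities in \cite{SS}.

\begin{remark}
Shen \cite{She} shows that a $d$-dimensional complex hypersurface with isolated singularities is $K_m$-regular exactly when its minimal exponent is at least $\lceil(m+d)/2\rceil$. Thus $xy=z^2$ is $K_0$-regular, so the index $1$ is optimal in both theorems. Likewise $xy=zw$ is $K_1$-regular, so codimension two is optimal in Theorem \ref{thm:surface}. Normality is needed, because a union of two coordinate planes in $\bA^3_\CC$ is $K_1$-regular. Some hypothesis on $\Sing(X)$ is needed by \cite[Theorem 1.2]{SS}.
\end{remark}

Both theorems follow from the next one, whose hypotheses concern a single component of the singular locus.

\begin{theorem}\label{thm:point}
Let $X$ be a Noetherian scheme and $z\in X$ a singular point whose proper generizations are all regular. Suppose that the closure of $z$ is quasi-affine.
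\begin{enumerate}
\item If $X$ has a tame quotient singularity at $z$, then $NK_1(X)\ne0$.
\item If $\cO_{X,z}$ is excellent, normal and two-dimensional, then $X$ is not $K_1$-regular.
\end{enumerate}
\end{theorem}

The proof in \cite{SS} combines a theorem on invariant one-forms with the formula of \cite{CHWW} for $NK_*$. That formula is special to characteristic zero, and we replace it in two ways. For (1), we show that invariant one-forms come from symbols in $K_2$, and that the vanishing of $NK_1$ forces such forms to be K\"ahler differentials. We then lift the group action to characteristic zero and apply the theorem of \cite{SS} on one-forms. For (2), we pass from $K$-theory to topological Hochschild homology, and then count generators of a module of logarithmic forms by Riemann--Roch.

Together, the two parts give wild cases in every dimension.

\begin{corollary}\label{cor:wild}
Let $Y$ be a smooth affine variety over a field of characteristic $p$. Let $G$ be a finite group with a normal $p$-complement (e.g., an abelian group or a $p$-group) acting on $Y$ freely in codimension one. If $Y/G$ satisfies Serre's condition $(S_3)$ and is $K_1$-regular, then it is regular.
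\end{corollary}

We have not been able to treat all wild quotients. Our results leave the following question open when the singular locus has codimension at least three and is wild at its generic points.

\begin{question}
Let a finite group $G$ act on a smooth affine variety $Y$ in positive characteristic. If $Y/G$ is $K_1$-regular, must it be regular?
\end{question}

\section{Background}

\subsection{Tame quotient singularities}\label{ss:tame}
A \emph{tame group} over a ring $A$ is a group scheme $G=\Delta\rtimes H$, where $\Delta$ is diagonalizable with finite character group $M$, and $H$ is a finite group acting on $M$ with $|H|\in A^\times$. An action of $G$ on an $A$-algebra $S$ is an $M$-grading together with a compatible action of $H$. We say that $X$ has a \emph{tame quotient singularity} at $x$ if $x$ has an \'etale neighborhood $\Spec A$ with $A=S^G$, where $G$ is tame and $S$ is a regular ring finite over $A$. Over a perfect field, every finite linearly reductive group scheme becomes tame in this sense after a finite extension \cite[\S2.3]{AOV}.

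Taking $G$-invariants is exact and commutes with base change. Over a complete discrete valuation ring $\Lambda$, representations of $G$ are modules over the algebra $\Lambda^M\rtimes H$, whose reduction is semisimple. Hence $\Lambda$-free representations of finite rank are projective, and finite-dimensional representations over the residue field lift to $\Lambda$.

\subsection{Invariant forms in characteristic zero}
We use the following answer to a question of Fogarty, which builds on work of Jamet \cite{Jam}.

\begin{theorem}[{Satriano--Shen \cite[Theorem 1.5]{SS}}]\label{thm:SS}
Let $V$ be a finite-dimensional representation of a finite group scheme $G$ over a field $F$ of characteristic zero, and let $S=\Sym V$. If $\Omega^1_{S^G/F}\to(\Omega^1_{S/F})^G$ is surjective, then $S^G$ is regular.
\end{theorem}

The reference has $F=\CC$. The general case follows because both conditions are insensitive to field extension and representations of finite groups are defined over $\overline\QQ$.

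\subsection{$K$-theory with supports}
We use the nonconnective $K$-theory of \cite{TT}. For $Z$ closed in a Noetherian scheme $X$, there is a fibre sequence $K(X\on Z)\to K(X)\to K(X\setminus Z)$. The first term is unchanged by a flat base change which is an isomorphism over $Z$ \cite[2.6.3, 7.1, 7.4]{TT}. If $P$ is a perfect complex on an open subset of $X$ with support in $Z$, then $P\oplus P[1]$ extends to a perfect complex on $X$ with support in $Z$ \cite[5.2.2]{TT}.

Call a Noetherian local ring $(R,\fm)$ \emph{isolated} if its punctured spectrum is regular. In that case
\begin{equation}\label{eq:supp}
NK_q(R[t_1,\dots,t_r])\simeq NK_q(R[t_1,\dots,t_r]\on\fm).
\end{equation}
So if $R$ and $\widehat R$ are both isolated, these groups are the same for $R$ and $\widehat R$. Finally, $X$ is $K_1$-regular if and only if $NK_1(X\times\bA^r)=0$ for all $r$, and a $K_1$-regular ring is $K_q$-regular for all $q\le1$ \cite[V.8.6]{Wei}.

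\section{Quasi-affine singular loci: reduction to local rings}

The following argument adapts the rescaling used by Vorst \cite{Vor} for affine schemes.

\begin{proposition}\label{prop:local}
Let $z$ be a point of a Noetherian scheme $X$. Suppose that $R=\cO_{X,z}$ is isolated and that $Z=\overline{\{z\}}$ is quasi-affine. If $NK_1(X\times\bA^r)=0$, then $NK_1(R[t_1,\dots,t_r])=0$.
\end{proposition}

\begin{proof}
Put $X'=X\times\bA^r$, $Z'=Z\times\bA^r$ and $R'=R[t_1,\dots,t_r]$. Localization on $\bP^1_{X'}$ and the projective bundle formula give a natural isomorphism
\[
NK_1(X'\on Z')\simeq\ker\bigl(\pr_*\colon K_0(X'\times\bA^1\on Z'\times0)\to K_0(X'\on Z')\bigr),
\]
and similarly over $R'$. Let $s$ be the coordinate on $\bA^1$. A perfect complex $P$ supported on $Z'$ with a locally nilpotent endomorphism $\nu$ defines an element
\[
[P,\nu]=[\Cone(s-\nu\colon\pr^*P\to\pr^*P)]-[\Cone(s\colon\pr^*P\to\pr^*P)]
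\]
of this kernel. Over $R'$ such elements generate. Indeed, a perfect complex $P$ of $R'[s]$-modules supported on $V(\fm,s)$ is perfect over $R'$, and it is the cone of $s\otimes1-1\otimes s$ on $R'[s]\otimes_{R'}P$.

Suppose $NK_1(R')\neq0$. By \eqref{eq:supp}, some $[P,\nu]$ over $R'$ is nonzero. After replacing $(P,\nu)$ by $(P\oplus P[1],\nu\oplus0)$ and spreading out, we may assume that $P$ extends to a perfect complex $\widetilde P$ on $X'$ supported on $Z'$. The complex $R\mathcal{H}om(\widetilde P,\widetilde P)$ is the direct image of a bounded coherent complex $\cE$ on $Z_n\times\bA^r$, for some thickening $Z_n$ of $Z$. Since ampleness is insensitive to nilpotents, $Z_n$ is quasi-affine. Thus $\End(\widetilde P)=H^0(Z_n\times\bA^r,\cE)$ is a module over $B=\Gamma(Z_n,\cO)$ whose localization at $z$ is $\End(P)$.

It follows that a unit multiple of $\nu$ extends to some $\widetilde\nu\in\End(\widetilde P)$, and that a power of $\widetilde\nu$ is killed by some $g\in B$ with $g(z)\ne0$. Then $g\widetilde\nu$ is nilpotent in the sheaf of $\cO_{Z_n}$-algebras $\cH^0\cE$, so it is locally nilpotent. The class $[\widetilde P,g\widetilde\nu]$ restricts to $[P,u\nu]$ for some $u\in R^\times$. This is nonzero, being the image of $[P,\nu]$ under the automorphism $s\mapsto u^{-1}s$. By \eqref{eq:supp}, the image of $[\widetilde P,g\widetilde\nu]$ in $NK_1(X')$ is nonzero.
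\end{proof}

\section{Symbols and tame quotients: proof of Theorem \ref{thm:tame}}

There are three steps. We first find an obstruction to the vanishing of $NK_1$. Next we relate a tame quotient singularity to a linear quotient over a ring of characteristic zero. Finally we show that the obstruction is nonzero.

\subsection{An obstruction to the vanishing of $NK_1$}
In this section, differentials with no indicated base are taken over $\ZZ$. For any scheme $T$ there is the usual natural map $\dlog\colon K_2(T)\to\Gamma(T,\Omega^2_T)$. Suppose that $T$ is a localization of $Y\times\Spec\ZZ[t]$ containing $Y\times0$. For $\alpha\in K_2(T)$, write $\dlog\alpha=dt\wedge\omega+\omega'$, where $\omega$ and $\omega'$ do not involve $dt$, and set
\[
\delta(\alpha)=\omega|_{t=0}\in\Gamma(Y,\Omega^1_Y).
\]
The homomorphism $\delta$ commutes with pullback in $Y$ and kills classes coming from $Y$. For functions $f,c$ and a unit $u$ on $Y$, it satisfies
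\[
\delta\{1-tf,u\}=-f\dlog u,\qquad \delta(\alpha(ct))=c\,\delta(\alpha).
\]
For a local ring $(R,\fm)$ with punctured spectrum $U$, let $R\{t\}$ be the localization of $R[t]$ at $1+t\fm[t]$. Let $U\{t\}\subset\Spec R\{t\}$ be the preimage of $U$.

\begin{proposition}\label{prop:delta}
Let $R_0$ be an isolated local ring with $NK_1(R_0)=0$, and let $R_0\to R$ be a finite \'etale Galois extension of local rings. If $U$ is the punctured spectrum of $R$, then $\delta(K_2(U\{t\}))$ lies in the image of $\Omega^1_R\to\Gamma(U,\Omega^1_U)$.
\end{proposition}

\begin{proof}
Let $\alpha\in K_2(U\{t\})$, and suppose first that $R=R_0$. We may assume $\alpha|_{t=0}=0$. The map $R[t]\to R\{t\}$ is flat and is an isomorphism modulo $\fm$. So by \eqref{eq:supp}, setting $t=0$ gives an isomorphism
\[
K_1(R\{t\}\on\fm)\simeq K_1(R[t]\on\fm)\simeq K_1(R\on\fm).
\]
The boundary of $\alpha$ in this group is therefore zero. Hence $\alpha$ lifts to $K_2(R\{t\})$, and $\delta(\alpha)$ lifts to $\Omega^1_R$.

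In general, $R\{t\}=R\otimes_{R_0}R_0\{t\}$, as one sees by taking norms. For $c\in R$, apply the first case to the transfer of $\alpha(ct)$ and pull back to $U$. This shows that $\sum_\gamma\gamma(c)\gamma(\delta\alpha)$ comes from $\Omega^1_R$, where $\gamma$ runs over the Galois group. As the extension is Galois, there are $b_i,c_i\in R$ such that $\sum_ib_i\gamma(c_i)$ is $1$ for $\gamma=1$ and $0$ otherwise. Hence $\delta(\alpha)$ comes from $\Omega^1_R$.
\end{proof}

\subsection{Reduction to a linear action}
Let $k$ be a field of characteristic $p\geq0$. Let $\Lambda$ be a Cohen ring of $k$ if $p>0$, and let $\Lambda=k$ if $p=0$. Its fraction field $F$ has characteristic zero. A \emph{linear model} consists of a tame group $G=\Delta\rtimes H$ over $\Lambda$, with $M$ a $p$-group (trivial if $p=0$), and a representation $V$ on a finite free $\Lambda$-module. We put
\[
\cS=\Sym_\Lambda V,\qquad \cT=\cS^\Delta,\qquad \cR=\cS^G,
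\]
and write $\widehat\cR$ for the completion of $\cR$ at $(p,\cR_{>0})$.

\begin{lemma}\label{lem:model}
Suppose $X$ has a tame quotient singularity at $z$ and $\cO_{X,z}$ is isolated. Then $\widehat\cO_{X,z}$ is isolated. It has a finite \'etale Galois local extension of the form $R=\widehat\cR/(\theta)$, for some linear model and some $\theta\in\widehat\cR$, such that $\cS\otimes_\cR R$ is a regular local ring.
\end{lemma}

\begin{proof}
Complete an \'etale neighborhood as in \S\ref{ss:tame}. This gives a finite \'etale local extension $R$ of $\widehat\cO_{X,z}$ with $R=S^G$ and $S$ regular. After adjoining roots of unity we may absorb the \'etale part of $\Delta$ into $H$, so that $M$ is a $p$-group. The local factors of $S$ then correspond to those of its degree zero part $S_0$, and $H$ permutes them transitively.

In particular, $S$ is a maximal Cohen--Macaulay $R$-module, and the same holds before completion. By the Auslander--Buchsbaum formula, the uncompleted algebra is flat over the punctured spectrum. So $S$ is faithfully flat over the punctured spectrum of $R$. As $S$ is regular, $R$ and $\widehat\cO_{X,z}$ are isolated.

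Replace $S$ by one local factor and $H$ by its stabilizer. Then replace $H$ by its inertia subgroup, which enlarges $R$ by a finite \'etale extension. Averaging over $H$ shows that $R$ and $S_0$ now have the same residue field $k$.

Next we remove homogeneous units of nonzero degree. The homogeneous units of $S$ form an extension of an $H$-stable subgroup $M'\subset M$ by $S_0^\times$. Let $\epsilon\in\Ext^1_\ZZ(M',S_0^\times)^H$ be its class. Choose a normalized symmetric $2$-cocycle $c_0\colon M\times M\to S_0^\times$ whose class restricts to $-\epsilon$. If $a|H|\equiv1\pmod{|M|}$, then $c=\prod_{h\in H}(hc_0)^a$ has the same property and is $H$-equivariant. Twist the multiplication of $S$ by $c$ to obtain a ring $S^c$. Its extension of homogeneous units splits. Since $H^1(H,\Hom(M',S_0^\times))=0$, there is an equivariant splitting $m\mapsto e_m$. Let
\[
S'=S^c/(e_m-1:m\in M').
\]
This ring is graded by $M/M'$, carries an action of $H$, and has $S'_0=S_0$. It has no homogeneous units of nonzero degree, so it is local with homogeneous maximal ideal and residue field $k$. Twisting by $c$ and dividing by the $e_m-1$ are equivalences between the categories of graded modules over $S$, $S^c$ and $S'$. Hence $k$ has finite projective dimension over $S'$, and $S'$ is regular. Replace $(S,M)$ by $(S',M/M')$. The properties obtained persist under finite \'etale local extension of $R$, so we may also assume that $R$ is Galois over $\widehat\cO_{X,z}$.

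Choose a map $\Lambda\to R$ inducing the identity on $k$. Let $\fn$ be the maximal ideal of $S$, and lift the representation $\fn/\fn^2$ to a representation $V$ over $\Lambda$. By projectivity, $V\to\fn/\fn^2$ lifts to $\fn$, which gives an equivariant surjection $\Lambda[[V]]\to S$. If $p=0$, this is an isomorphism and we take $\theta=0$. Otherwise $p\in\fn^G$ is the image of an invariant power series $\phi$ with no constant term. Then $\theta=p-\phi$ is a regular parameter of $\Lambda[[V]]$, and by dimension it generates the kernel. Taking invariants finishes the proof.
\end{proof}

The next lemma uses the lowest-degree argument from the proof of the Chevalley--Shephard--Todd theorem. See \cite{Sat} for a related use of lifting to characteristic zero.

\begin{lemma}\label{lem:CST}
For any linear model, if $\cR\otimes_\Lambda F$ is regular, then $\cS$ is free over $\cR$.
\end{lemma}

\begin{proof}
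For $p=0$ this is the Chevalley--Shephard--Todd theorem, so let $p>0$. If $\cS$ is not free, the graded representation $\Tor_1^\cR(k,\cS)$ is nonzero. Its invariants are $\Tor_1^\cR(k,\cR)=0$. Let $N$ be its lowest nonzero graded piece, and let $N_\Lambda$ be a lift of $N$.

Let $D$ be a diagonalizable subgroup of $\Delta$, or a cyclic subgroup of $H$, such that $V^D$ has corank at most one. Then $\cS=\bigoplus_{0\le j<n}x^j\cS^D$ for some $n\geq1$ and some $D$-eigenvector $x\in V$. This is a decomposition of graded $\cR$-modules, so $N$ lies in the summand of $\Tor_1^\cR(k,\cS)$ with $j=0$. Thus $D$ acts trivially on $N$, and hence on $N_\Lambda$.

By the Chevalley--Shephard--Todd theorem, $G(\overline F)$ is generated by elements fixing a hyperplane pointwise. We may take each generator to have order a power of $p$ or prime to $p$. Those of the first kind lie in $\Delta(\overline F)$, and those of the second kind are conjugate into $H$ by the Schur--Zassenhaus theorem. So each generator is conjugate into some $D(\overline F)$ as above, and it acts trivially on $N_\Lambda\otimes\overline F$. Therefore $G$ acts trivially on $N_\Lambda$ and on $N$, a contradiction.
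\end{proof}

\subsection{Realizing invariant forms by symbols}
Fix a linear model and an $M$-homogeneous basis $x_1,\dots,x_d$ of $V$. Let $L=\ker(\ZZ^d\to M)$, so that $\cT=\Lambda[L\cap\ZZ_{\ge0}^d]$. Let $\cW$ be the reflexive hull of $\Omega^1_{\cT/\Lambda}$. As in Danilov's calculation \cite[\S4]{Dan}, $\cW$ is spanned over $\Lambda$ by the forms
\begin{equation}\label{eq:Dan}
x^m\dlog x^{m'}\qquad(m\in L\cap\ZZ_{\geq0}^d,\quad m'\in L,\quad m'_i=0\text{ whenever }m_i=0).
\end{equation}
Indeed, the charts $\Spec\Lambda[L\cap\{m_i\ge0\}]$ are smooth over $\Lambda$ and cover $\Spec\cT$ outside codimension two. The regular forms on the $i$th chart are given by the $i$th condition, and intersections of sublattices commute with the flat extension $\ZZ\to\Lambda$. In particular, $\cW^H$ is a reflexive graded $\cR$-module with
\begin{equation}\label{eq:generic}
\cW^H\otimes_\Lambda F=(\Omega^1_{\cS\otimes F/F})^G.
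\end{equation}
Let $\cU$ be the regular locus of $\Spec\cR$.

\begin{lemma}\label{lem:symbol}
For each $w\in\cW^H$ there are $h\in1+t\cR_{>0}[t]$ and $\alpha\in K_2((\cU\times\bA^1)_h)$ such that $\delta(\alpha)$ maps to $w|_\cU$ under $\Omega^1_\cR\to\cW^H$.
\end{lemma}

\begin{proof}
Let $\overline H$ be the image of $H$ in the automorphism group of $\cT$. Its order is invertible. By additivity we may therefore assume that $w=-\sum_{\gamma\in\overline H}\gamma(f\dlog u)$, where $f=cx^m$ and $u=x^{m'}$, with $c\in\Lambda$ and with $m\ne0$ and $m'$ as in \eqref{eq:Dan}. Put
\[
h=\prod_{\gamma\in\overline H}(1-t\gamma f),\qquad Y=\Spec\cT[t]_h,\qquad D=V(x^m)\subset Y.
\]
Then $u$ is a unit on $Y\setminus D$, and $1-tf$ is a unit on $Y$ which restricts to $1$ on $D$. The localization sequence in $G$-theory is linear over $K_*(Y)$, so $\{1-tf,u\}\in G_2(Y\setminus D)$ has zero boundary in $G_1(D)$. Lift it to $G_2(Y)$, push it forward to $\Spec\cR[t]_h$, and restrict it to the regular scheme $(\cU\times\bA^1)_h$. This defines $\alpha$.

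The function field of $Y$ is Galois over that of $\cU\times\bA^1$, with group $\overline H$. Over this field $\alpha$ becomes $\sum_\gamma\{1-t\gamma f,\gamma u\}$. So $\delta(\alpha)$ and $w$ agree generically, which suffices because $\cW^H$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}(1)]
Suppose $NK_1(X)=0$, and let $(R,\fm)$ be the ring $\widehat\cR/(\theta)$ of Lemma \ref{lem:model}. By Proposition \ref{prop:local} and \eqref{eq:supp}, $NK_1(\widehat\cO_{X,z})=0$. So Proposition \ref{prop:delta} applies to $R$ and its punctured spectrum $U$. The ring $R$ is a normal domain and is not regular, so it has depth at least two.

Since $\cS\otimes_\cR R$ is regular and $R$ is not, $\cS$ is not free over $\cR$. By Lemma \ref{lem:CST}, Theorem \ref{thm:SS} and \eqref{eq:generic}, the finitely generated graded module
\[
C=\coker(\Omega^1_{\cR/\Lambda}\to\cW^H)
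\]
is nonzero. Hence $C\otimes_\cR k\ne0$. The derivation $d\colon\cR\to\cW^H$ extends to completions and induces a derivation
\[
d\colon R\longrightarrow W:=(\cW^H\otimes_\cR R)/R\,d\theta.
\]
The induced derivation $\widehat\cR\to C\otimes k$ is zero, since it kills $\cR$ and the square of the maximal ideal. Thus $C\otimes k$ is a quotient of $W/R\,dR$, and $\Omega^1_R\to W$ is not surjective.

We claim that $W\to\Gamma(U,W)$ is injective. The reflexive module $\cW^H\otimes\widehat\cR$ embeds in a free module with torsion-free quotient. So its reduction $\cW^H\otimes R$ embeds in a free $R$-module. In particular, $R\,d\theta$ is zero or isomorphic to $R$. It follows that $H^0_\fm(W)\subset H^1_\fm(R\,d\theta)=0$, proving the claim.

Finally, $U$ maps into $\cU$. Indeed, $\theta$ is zero or a nonzerodivisor, so $\widehat\cR$ is regular at the points of $U$, and $\cR\to\widehat\cR$ is flat. The classes of Lemma \ref{lem:symbol} therefore pull back to $K_2(U\{t\})$. By Proposition \ref{prop:delta}, the image in $\Gamma(U,W)$ of every $w\in\cW^H$ comes from $\Omega^1_R$. These elements generate $W$, so the claim shows that $\Omega^1_R\to W$ is surjective. This is a contradiction.
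\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Regular schemes are $K_1$-regular, and $K_1$-regularity gives $NK_1(X)=0$. If $X$ is singular, apply Theorem \ref{thm:point}(1) to a singular point whose local ring has the least possible dimension.
\end{proof}

\section{$K_1$-regularity and normal surfaces: proof of Theorem \ref{thm:surface}}

We prove the following local statement.

\begin{theorem}\label{thm:dim2}
A complete normal Noetherian local ring of dimension two which is $K_1$-regular is regular.
\end{theorem}

Let $(R,\fm,k)$ be such a ring, of embedding dimension $n$. In this section, $\Lambda\subset R$ is a coefficient field if $R$ contains a field, and a Cohen ring otherwise. Minimal generators of $\fm$ define a surjection $Q=\Lambda[[x_1,\dots,x_n]]\to R$.

By \cite{Lip} and embedded resolution of curves, there is a projective resolution $Y\to\Spec R$, an isomorphism off the closed point, such that $\fm\cO_Y=\cO_Y(-Z)$ for a divisor $Z$ whose reduction $E=E_1+\dots+E_s$ has strict normal crossings. Quasi-coherent sheaves on $Y$ have no cohomology above degree one. For $J\subset\{1,\dots,s\}$ put $E_J=\bigcap_{i\in J}E_i$, with $E_\emptyset=Y$. All these schemes are regular.

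Let $F$ be a Zariski sheaf of spectra on $Q$-schemes of finite type. Write $F(Y,E)$ for the total fibre of the cube $J\mapsto F(E_J)$, and put $F(R,\fm)=\fib(F(R)\to F(k))$. Since $E_J$ is a $k$-scheme for $J\neq\emptyset$, we can define
\[
\Phi(F)=\fib\bigl(F(R,\fm)\to F(Y,E)\bigr).
\]
The functor $\Phi$ is exact, commutes with objectwise colimits, and vanishes on cdh sheaves. A spectrum is \emph{$m$-connective} if $\pi_i=0$ for $i<m$, and \emph{connective} if it is $0$-connective. For complexes, $\pi_i=H^{-i}$.

\subsection{From $K$-theory to the cotangent complex}
The next result is a characteristic-free analogue, in our setting, of the descent theorem for Hochschild homology in \cite{CHW}.

\begin{proposition}\label{prop:THH}
The spectrum $\Phi(THH)$ is $1$-connective.
\end{proposition}

\begin{proof}
For a simplicial commutative ring $B$, let $\Psi(B)=\Phi(K(-\otimes^L_\ZZ B))$.

First let $B$ be a polynomial ring over $\ZZ$. Homotopy $K$-theory $KH$ is a cdh sheaf \cite{Cis} and agrees with $K$ on regular schemes. Hence
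\[
\Psi(B)=\fib\bigl(K(R\otimes B)\to KH(R\otimes B)\bigr).
\]
For a $K_1$-regular ring, $K_q\to KH_q$ is bijective for $q\le1$ and surjective for $q=2$ \cite[IV.12.3.2]{Wei}. So $\Psi(B)$ is $2$-connective.

Next we show that $\Psi$ commutes with geometric realizations. Recall that a localizing invariant is \emph{truncating} if its value on a connective ring spectrum depends only on $\pi_0$. Such invariants satisfy cdh descent \cite[Theorem E]{LT}, and they remain truncating after precomposition with $-\otimes^LB$. By theorems of Dundas--Goodwillie--McCarthy and Goodwillie (see \cite[\S3]{LT}), the following are truncating: the fibre of $K\to TC$, the fibre of $K_\QQ\to HC^-(-\otimes\QQ)$, and $HP(-\otimes\QQ)$. Therefore, for every prime $\ell$,
\[
\Psi(B)/\ell\simeq\Phi\bigl(TC(-\otimes^LB)/\ell\bigr),\qquad
\Psi(B)_\QQ\simeq\Phi\bigl(HC(-\otimes^LB\otimes\QQ)\bigr)[1].
\]
On connective rings, $HC$ commutes with geometric realizations, and so does $TC/\ell$ \cite[Corollary 2.15]{CMM}. Using finite affine covers, the same follows for $\Psi_\QQ$ and for each $\Psi/\ell$, and hence for $\Psi$.

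For $B$ augmented over $\ZZ$, let $\widetilde\Psi(B)=\fib(\Psi(B)\to\Psi(\ZZ))$, which is a summand of $\Psi(B)$. The trivial square-zero extension $B_j=\ZZ\oplus\ZZ[j]$ has a simplicial resolution by polynomial rings which equals $\ZZ$ in degrees less than $j$. By the preceding two paragraphs, $\widetilde\Psi(B_j)$ is $(j+2)$-connective. The theorem of Dundas--McCarthy \cite{DM} says that, naturally in a ring $A$,
\[
THH(A)\simeq\varinjlim_j\ \fib\bigl(K(A\oplus A[j])\to K(A)\bigr)[-j-1].
\]
Thus $\Phi(THH)\simeq\varinjlim_j\widetilde\Psi(B_j)[-j-1]$ is $1$-connective.
\end{proof}

For a $Q$-scheme $X$ of finite type, let $\bL_X$ be the continuous cotangent complex over $\Lambda$. By this we mean the pushout of
\[
L_{X/\Lambda}\longleftarrow L_{Q/\Lambda}\otimes^L_Q\cO_X\longrightarrow\bigoplus_{i=1}^n\cO_X\,dx_i.
\]
It sits in a natural triangle $\cO_X^n\to\bL_X\to L_{X/Q}$. We write $\widehat\Omega_X=\cH^0\bL_X$. Let $\cF$ be the total fibre on $Y$ of the cube $J\mapsto\bL_{E_J}$, so that $\bL(Y,E)=R\Gamma(Y,\cF)$.

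\begin{proposition}\label{prop:L}
We have $H^1(Y,\cF)=0$, and $\pi_0\bL(R,\fm)\to H^0(Y,\cF)$ is surjective.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:THH}, $\Phi(HH(-/Q))=\Phi(THH)\otimes_{THH(Q)}Q$ is $1$-connective. The Hochschild--Kostant--Rosenberg filtration \cite[\S2.2]{BMS} gives a splitting and a triangle
\[
HH(-/Q)=\cO\oplus\Fil^1,\qquad \Fil^2\to\Fil^1\to L_{-/Q}[1].
\]
Here $\Fil^2$ is a $2$-connective quasi-coherent complex with $\pi_2=\Omega^2_{-/Q}$. So $\Phi(\cO)$ and $\Phi(\Fil^1)$ are $1$-connective. As $\Phi(\cO)$ has no positive homotopy groups, it vanishes.

Write $\Fil^2(Y,E)=R\Gamma(Y,\cG)$, where $\cG$ is the total fibre of sheaves. Since $E_J$ is empty for $|J|\geq3$, the complex $\cG$ is connective. Restriction of two-forms to a closed subscheme is surjective. Hence $\pi_0\cG=0$, and $\pi_1\cG$ is supported at the finitely many crossing points of $E$. It follows that $R\Gamma(Y,\cG)$ is $1$-connective. So is $\Fil^2(R,\fm)$, and thus $\Phi(\Fil^2)$ is connective.

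The triangle now shows that $\Phi(\bL)\simeq\Phi(L_{-/Q})$ is connective. Since $\bL(R,\fm)$ is connective, both assertions follow.
\end{proof}

\begin{lemma}\label{lem:gens}
The $R$-module $W=H^0(Y,\cF)$ is generated by $n$ elements. Let $\eta$ be the generic point of a component of multiplicity $a$ in $Z$, and let $y$ be a uniformizer at $\eta$. Then $W$ maps into $y^{a-1}(\cH^0\cF)_\eta$.
\end{lemma}

\begin{proof}
For a $\Lambda$-algebra $A$ with an ideal $I$, put $\Omega(A,I)=\pi_0\fib(L_{A/\Lambda}\to L_{(A/I)/\Lambda})$. Factoring the map through $L_{A/\Lambda}\otimes^L_AA/I$ gives a natural exact sequence
\[
I\otimes_A\Omega^1_{A/\Lambda}\longrightarrow\Omega(A,I)\longrightarrow I/I^2\longrightarrow0.
\]
There is an analogous sequence with $\bL$ and $\widehat\Omega$. Compare these sequences along the map of pairs $(\Lambda[x_1,\dots,x_n],(x_1,\dots,x_n))\to(R,\fm)$. After tensoring the first with $R$, the maps on the outer terms are surjective. So $\pi_0\bL(R,\fm)$ is generated by the images of $dx_1,\dots,dx_n$. By Proposition \ref{prop:L}, so is $W$.

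At $\eta$ write $x_i=y^aw$. The map $(\Lambda[x_i],(x_i))\to(\cO_{Y,\eta},(y))$ factors through the polynomial pair $(\Lambda[y,w],(y))$. The module $\Omega(\Lambda[y,w],(y))$ is the submodule of $\Omega^1_{\Lambda[y,w]/\Lambda}$ generated by $dy$ and $y\,dw$. In it, $dx_i=y^{a-1}(aw\,dy+y\,dw)$.
\end{proof}

\subsection{Counting logarithmic forms}
Dimensions and intersection numbers are taken over $k$, and restrictions of complexes are derived. Let $\omega=\det\bL_Y$ be the canonical sheaf, so that $2\chi(\cO_Z)=-Z^2-\omega\cdot Z$ by adjunction. Put
\[
e=-Z^2,\qquad r=-E\cdot Z.
\]
Then $e$ is the multiplicity of $R$. Since $\cO_Y(-Z)$ is globally generated, each $-E_i\cdot Z$ is nonnegative. They are not all zero, so $r\ge1$.

\begin{lemma}\label{lem:log}
We have $\cF\simeq\cL(-E)$, where $\cL$ is locally a complex of finite free modules in degrees $-1$ and $0$, with
\[
\cH^0\cL=\widehat\Omega_Y(\log E),\qquad\det\cL=\omega(E).
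\]
If $\Lambda$ is a field, then $\cL$ has rank two. Otherwise it has rank one and $\cH^{-1}\cL=0$.
\end{lemma}

\begin{proof}
If $Y\subset\bP^m_Q$ has ideal $\mathcal I$, then $\bL_Y=[\mathcal I/\mathcal I^2\to\widehat\Omega_{\bP^m_Q}|_Y]$. This is a complex of vector bundles of rank $2-\dim\Lambda$.

We take $\cL$ to be the logarithmic cotangent complex, as in \cite{Ols}. The divisors $E_i$ define a map from $Y$ to the $\Lambda$-stack $\cA=[\bA^1/\bG_m]^s$, and we put $\cL=\Cone(L_\cA|_Y\to\bL_Y)$. On $\bA^1=\Spec\Lambda[y]$, the cotangent complex of $[\bA^1/\bG_m]$ is $[\cO\,dy\xrightarrow{y}\cO]$ in degrees $0$ and $1$. So locally $\cL$ is obtained from $\bL_Y$ by adjoining a generator $\dlog y_i$ and a relation $y_i\dlog y_i=dy_i$ for an equation $y_i$ of each $E_i$. Globally there is a triangle $\bL_Y\to\cL\to\bigoplus_i\cO_{E_i}$. This gives the local form of $\cL$, its $\cH^0$, its determinant and its rank.

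Each $E_J$ is the Tor-independent pullback of a coordinate stratum $\cA_J$. So there are compatible triangles
\[
L_{\cA_J}|_{E_J}\longrightarrow\bL_{E_J}\longrightarrow\cL|_{E_J}.
\]
The cube of first terms is a sum of $s$ cubes, one for each factor of $\cA$. In the $i$th summand, the maps in the $i$th direction are equivalences, because $L_{[\bA^1/\bG_m]}$ maps isomorphically to the direct image of $L_{B\bG_m}$. Thus this cube has zero total fibre. The cube of third terms has total fibre $\cL(-E)$, so $\cF\simeq\cL(-E)$.

In mixed characteristic, $R$ is finite and generically \'etale over a power series ring in one variable over $\Lambda$. So $\cH^0\cL$ has rank at most one. Then $\cH^{-1}\cL$ is torsion-free of rank zero, and it vanishes. The same argument applies to $\bL_Y$.
\end{proof}

\begin{proposition}\label{prop:RR}
We have $h^0(\cF|_Z)\ge e+r$.
\end{proposition}

\begin{proof}
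The hypercohomology of $\cF|_Z$ lies in degrees $-1,0,1$, so $h^0\geq\chi+h^{-1}$. If $\Lambda$ is a field, Riemann--Roch gives
\[
\chi(\cF|_Z)=\omega\cdot Z-E\cdot Z+2\chi(\cO_Z)=e+r,
\]
and we are done.

In mixed characteristic $(0,p)$, it gives $\chi(\cF|_Z)=\omega\cdot Z+\chi(\cO_Z)$. It then suffices to embed $\cO_Z$ in $\cH^{-1}(\cL|_Z)$. Indeed, such an embedding gives $h^{-1}(\cF|_Z)\ge\chi(\cO_Z(-E))=\chi(\cO_Z)+r$, and the sum is again $e+r$.

Here $\cL$ is a sheaf, so $\cH^{-1}(\cL|_Z)$ is the kernel of $\cO(-Z)\otimes\cL\to\cL$. Write locally $p=hw$, where $h$ is an equation of $Z$. The element
\[
\sigma=h\otimes(dw+w\dlog h)
\]
is independent of $h$ and maps to $dp=0$. So it defines a map $\cO_Z\to\cH^{-1}(\cL|_Z)$. As $Z$ has no embedded points, we may check injectivity at a generic point $\eta$.

Let $A=\cO_{Y,\eta}$, with uniformizer $y$, and take $h=y^a$. We must show that $y^{a-1}\sigma\neq0$. With $v=p/y$, we have $y^{a-1}\sigma=h\otimes(dv+v\dlog y)$. Suppose this is zero. By the local presentation of $\cL$, there is $c\in A$ with $v=cy$ and $dv+c\,dy=0$ in $\widehat\Omega_A$. That is,
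\[
p=cy^2,\qquad 2c\,dy+y\,dc=0.
\]
Write $A=A'/I$, where $A'$ is a local ring of $\bP^m_Q$, and lift $c$ and $y$ to $A'$. Since $A'/p$ is regular, $g=p-cy^2\in I$ is not in the square of the maximal ideal. Hence its class in $I/I^2$ is not divisible by $y$. On the other hand, $dg=-y(2c\,dy+y\,dc)$ in $\widehat\Omega_{A'}\otimes A$, and the expression in parentheses lies in the image of $I/I^2$. The map $I/I^2\to\widehat\Omega_{A'}\otimes A$ is injective because $\cH^{-1}\bL_Y=0$. So the class of $g$ is divisible by $y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

\begin{proof}[Proof of Theorem \ref{thm:dim2}]
Put $\cG=\cH^0\cF$. For every $j$ we have $H^1(\cF(-jZ))=H^1(\cG(-jZ))$, and $H^0(\cF(-jZ))\to H^0(\cG(-jZ))$ is surjective. For $j\geq0$, the sheaf $\cG(-jZ)$ is a quotient of a sum of copies of $\cG$. So Proposition \ref{prop:L} gives
\begin{equation}\label{eq:van}
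H^1(\cF(-jZ))=H^1(\cG(-jZ))=0\qquad(j\ge0).
\end{equation}
Let $W'$ be the image of $H^0(\cF(-Z))$ in $W=H^0(\cF)$. Then $\fm W\subset W'$ and $W/W'=H^0(\cF|_Z)$. A two-dimensional Cohen--Macaulay local ring satisfies Abhyankar's inequality $n\le e+1$ \cite{Abh}. Together with Proposition \ref{prop:RR} and Lemma \ref{lem:gens}, this gives
\[
e+r\ \le\ \dim W/W'\ \le\ \dim W/\fm W\ \le\ n\ \le\ e+1.
\]
Therefore $r=1$ and $W'=\fm W$. So one component, say $E_1$, has $-E_1\cdot Z=1$, and all the others have $E_i\cdot Z=0$. The multiplicity of $E_1$ in $Z$ is then $e$. Let $\eta$ be its generic point and $y$ a uniformizer there.

We claim that $\cG(-Z)$ is generated at $\eta$ by global sections. This is the usual argument for Castelnuovo--Mumford regularity. By the Koszul complex, the kernel of $\cO_Y^n\to\cO_Y(-Z)$ is a quotient of a sum of copies of $\cO_Y(Z)$. So \eqref{eq:van} shows that
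\[
H^0(\cG(-jZ))^{\oplus n}\longrightarrow H^0(\cG(-(j+1)Z))
\]
is surjective for $j\ge1$. It is therefore enough to prove the claim for $\cG(-jZ)$ with $j\gg0$. The map $\varphi\colon Y\to\bP^{n-1}_R$ given by $x_1,\dots,x_n$ does not contract $E_1$, so it is finite over a neighborhood of $\varphi(\eta)$. Since $(\varphi_*\cG)(j)$ is globally generated for $j\gg0$, the claim follows.

By the claim, the image of $W'$ generates $y^e\cG_\eta$. By Lemma \ref{lem:gens}, the image of $\fm W$ lies in $y^{2e-1}\cG_\eta$. As $W'=\fm W$ and $\cG_\eta$ has positive rank, we get $e\ge2e-1$. Thus $e=1$ and $n\le2$, so $R$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}(2) and Theorem \ref{thm:surface}]
Let $R=\cO_{X,z}$. By excellence $\widehat R$ is normal, so both $R$ and $\widehat R$ are isolated. If $X$ is $K_1$-regular, then so is $R$ by Proposition \ref{prop:local}, and so is $\widehat R$ by \eqref{eq:supp}. By Theorem \ref{thm:dim2}, $z$ is a regular point, a contradiction. Theorem \ref{thm:surface} follows by applying this to any singular point of codimension two.
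\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wild}]
Suppose $X=Y/G$ is singular, and let $z$ be a generic point of $\Sing(X)$. It has codimension at least three by Theorem \ref{thm:surface}. Let $(R,\fm)$ be the strict henselization at $z$, with punctured spectrum $U$. By $(S_3)$, we have $H^0(U,\cO)=R$ and $H^1(U,\cO)=H^2_\fm(R)=0$. The Artin--Schreier sequence then gives $H^1_{\text{\'et}}(U,\ZZ/p)=0$.

Let $I$ be the inertia group of a point of $Y$ over $z$. By purity of the branch locus, the punctured strict henselization of $Y$ at this point is a connected $I$-torsor over $U$. Hence $I$ has no quotient of order $p$. Since $I$ inherits a normal $p$-complement from $G$, its order is prime to $p$. The map $Y/I\to X$ is \'etale at the image of the chosen point, so $X$ has a tame quotient singularity at $z$. This contradicts Theorem \ref{thm:point}(1).
\end{proof}

\begin{thebibliography}{99}

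\bibitem{Abh} S.~S.~Abhyankar, \emph{Local rings of high embedding dimension}, Amer. J. Math. 89 (1967).

\bibitem{AOV} D.~Abramovich, M.~Olsson and A.~Vistoli, \emph{Tame stacks in positive characteristic}, Ann. Inst. Fourier 58 (2008).

\bibitem{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

\bibitem{Cis} D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem{CMM} D.~Clausen, A.~Mathew and M.~Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

\bibitem{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~Walker and C.~Weibel, \emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math. 181 (2010).

\bibitem{CHW} G.~Corti\~nas, C.~Haesemeyer and C.~Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. 21 (2008).

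\bibitem{Dan} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978).

\bibitem{DM} B.~I.~Dundas and R.~McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. 140 (1994); erratum, 142 (1995).

\bibitem{Gub} J.~Gubeladze, \emph{Nontriviality of $SK_1(R[M])$}, J. Pure Appl. Algebra 104 (1995).

\bibitem{HH} C.~Haesemeyer and G.~Henderson-Walshe, \emph{$K_2$-regularity is equivalent to smoothness for toric varieties}, arXiv:2608.27761.

\bibitem{HW} C.~Haesemeyer and C.~Weibel, \emph{$K_2$-regularity and normality}, arXiv:2501.01567.

\bibitem{Jam} G.~Jamet, \emph{Differential forms and smoothness of quotients by reductive groups}, Compositio Math. 133 (2002).

\bibitem{KST} M.~Kerz, F.~Strunk and G.~Tamme, \emph{Towards Vorst's conjecture in positive characteristic}, Compositio Math. 157 (2021).

\bibitem{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

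\bibitem{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).

\bibitem{Ols} M.~Olsson, \emph{The logarithmic cotangent complex}, Math. Ann. 333 (2005).

\bibitem{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Sat} M.~Satriano, \emph{The Chevalley--Shephard--Todd theorem for finite linearly reductive group schemes}, Algebra Number Theory 6 (2012).

\bibitem{SS} M.~Satriano and W.~Shen, \emph{$K$-regularity for finite quotient singularities}, arXiv:2609.21043.

\bibitem{She} W.~Shen, \emph{On higher Du Bois singularities and $K$-regularity}, arXiv:2504.12402.

\bibitem{Sri} V.~Srinivas, \emph{$K_1$ of the cone over a curve}, J. Reine Angew. Math. 381 (1987).

\bibitem{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

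\bibitem{Vor} T.~Vorst, \emph{Localization of the $K$-theory of polynomial extensions}, Math. Ann. 244 (1979).

\bibitem{Wei} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
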